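# The critical central sections of the cube in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all critical points of the volume of central hyperplane sections of the $n$-cube, for every $n$. Apart from the diagonal directions there is, up to symmetry, exactly one critical direction with $k$ non-zero coordinates for each $4\le k\le n$, and it is a saddle point. In particular, every locally extremal central section is diagonal. This answers a question of Ambrus and proves two conjectures of Ambrus and Gárgyán.

## 1. Introduction

Let $Q_n=[-1,1]^n$, $n\ge2$, and for $x\in\mathbb R^n\setminus\{0\}$ put
$$\sigma(x)=2^{1-n}\operatorname{vol}_{n-1}(Q_n\cap x^\perp).$$
This function is invariant under scaling, under signed permutations of the coordinates, and under appending zero coordinates. We write $1^k$ for a string of $k$ ones. A direction is *$k$-diagonal* if, up to a signed permutation, it is proportional to $(1^k,0,\dots,0)$.

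The function $\sigma$ is $C^1$ away from the 2-diagonal directions, which are its global maxima. As in [1], a point of $S^{n-1}$ is a *critical direction* if it is 2-diagonal or the gradient of $\sigma$ vanishes there.

### Previous results

Hadwiger [7] and Ball [4] proved that the global minima and maxima of $\sigma$ are the 1-diagonal and 2-diagonal directions, respectively. Tang and Tkocz [12] recently gave short proofs of Ball's theorem. The following was known about the other critical points.

* First-order conditions were found by Ivanov and Tsiutsiurupa [8] and by Ambrus [1].
* Ambrus [1] classified the critical directions for $n\le4$. They are diagonal, except for $(2,2,1,1)/\sqrt{10}$ and its signed permutations. He asked whether all locally extremal sections are diagonal.
* The main diagonal is a strict local maximum for $n\ge4$ (Pournin [11]; see also [2]). The $k$-diagonal directions with $3\le k<n$ are not local extrema (Ambrus and Gárgyán [3]).
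* For every $n\ge4$, Ambrus and Gárgyán [2] constructed a non-diagonal saddle point of the form $(a,a,b,\dots,b)$.

Ambrus and Gárgyán conjectured that all locally extremal sections are diagonal [2, Conjecture 1.3]; see also [6]. They also conjectured that no critical direction consists of $k$ entries $a$ and $n-k$ entries $b$, where $a>b>0$ and $3\le k\le n-2$ [2, Section 5].

### New results

Throughout, $U_1,U_2,\dots$ are independent and uniform on $[-1,1]$, and $S_m=U_1+\dots+U_m$.

**Theorem 1.** *For each $m\ge2$, the equation*
$$\mathbb E\big[\,|S_m|\ \big|\ |S_m|\le 2t\,\big]=\frac{mt}{t^2+m}\tag{1}$$
*has exactly one solution $t_m$ in $(1,\infty)$. For every $n\ge2$, the critical directions of $Q_n$ are, up to normalization and signed permutations, exactly*
$$(1^k,0,\dots,0),\quad 1\le k\le n,\qquad\text{and}\qquad (t_m,t_m,1^m,0,\dots,0),\quad 2\le m\le n-2.$$
*At the direction of $(t_m,t_m,1^m)$, the Hessian of $\sigma$ on $S^{m+1}$ has one positive and $m$ negative eigenvalues.*

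Thus $Q_n$ has exactly $3^n-1+2n(n-1)(3^{n-2}-2n+3)$ critical directions. For $2t\ge m$ the conditioning in (1) is void, and the equation is quadratic. Since $\mathbb E|S_m|=\frac23,\frac{13}{16},\frac{14}{15}$ for $m=2,3,4$, we get
$$t_2=2,\qquad t_3=\frac{24+\sqrt{69}}{13},\qquad t_4=\frac{15+\sqrt{29}}{7}.$$

**Corollary 2.** *Both conjectures of Ambrus and Gárgyán hold. The only local minima of $\sigma$ on $S^{n-1}$ are the 1-diagonal directions. The only local maxima are the 2-diagonal directions and, for $n\ge4$, the $n$-diagonal directions.*

The classification rests on two monotonicity properties.

**Theorem 3.**

(a) *Let $x_1>x_2\ge\dots\ge x_n\ge0$. If $x_1$ and $x_2$ are moved towards each other, with $x_1^2+x_2^2$ and the other coordinates fixed, then $\sigma(x)$ increases strictly until $x_1=x_2$.*

(b) *The function $(y_3,\dots,y_n)\mapsto\sigma(1,1,\sqrt{y_3},\dots,\sqrt{y_n})$ is Schur-concave on $[0,1]^{n-2}$.*

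Varying two coefficients with a fixed sum of squares is a classical device, used for moments of sums of uniform variables by Latała and Oleszkiewicz [10]. The difficulty here is that $\sigma$ is neither Schur-convex nor Schur-concave in the squared coordinates when $n\ge3$. We control the sign of the variation by a reflection inequality, proved in Section 3. Section 4 proves Theorem 3, which leaves a one-parameter family of candidates in each dimension. Section 5 treats this family, and Section 6 completes the proofs.

## 2. Preliminaries

Let $f_x$ be the density of $\sum x_iU_i$, and put $F(x)=f_x(0)$. Then
$$\sigma(x)=2|x|F(x).$$
The density $f_x$ is even and non-increasing on $[0,\infty)$. For $c\in(0,\infty)^k$ with $k\ge2$, repeated convolution gives
$$f_c(r)=\frac{1}{2^k(k-1)!\,c_1\cdots c_k}\sum_{\varepsilon\in\{\pm1\}^k}\varepsilon_1\cdots\varepsilon_k\,\big(r+\langle\varepsilon,c\rangle\big)_+^{k-1}.$$
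Hence $f_c(r)$ is jointly $C^{k-2}$ in $(c,r)$, and $f_c^{(k-2)}$ is Lipschitz. Moreover, $f_c(r)$ is jointly smooth when $r$ is not one of the *knots* $\langle\varepsilon,c\rangle$. Since $F(c,z)=\mathbb E f_c(\sum z_jU_j)$, the function $\sigma$ is $C^{k-2}$ near every point with at least $k$ non-zero coordinates. Also,
$$\sigma(x)=|x|/x_1\qquad\text{if } x_1\ge|x_2|+\dots+|x_n|.\tag{2}$$

For $k\ge2$ and $r>0$ define
$$\rho_c(r)=-f_c'(r)/r\ge0 .$$
For $k\ge3$ this function is continuous. For $k=2$ we use the version
$$\rho_c(r)=\frac1{4c_1c_2r}\,\mathbf 1_{\{|c_1-c_2|<r<c_1+c_2\}}.\tag{3}$$
We have $f_c(x)=\int_{|x|}^\infty r\rho_c(r)\,dr$. This is Khinchine's representation of $f_c$ as a mixture of the uniform densities $f_{(r)}=\frac1{2r}\mathbf 1_{[-r,r]}$:
$$f_c=\int_0^\infty 2r^2\rho_c(r)\,f_{(r)}\,dr.\tag{4}$$

## 3. A reflection inequality

**Lemma 4.** *Let $k\ge2$, $c\in(0,\infty)^k$, $M=\max c_i$ and $\Sigma=\sum c_i$. If $0<r<r'$ and $r+r'\ge2M$, then*
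$$\rho_c(r)\ge\rho_c(r'),$$
*with equality only if both sides vanish. In particular, $\rho_c$ is positive and strictly decreasing on $[M,\Sigma)$.*

*Proof.* We use induction on $k$. Let $k=2$ and $c_1\ge c_2$. If $\rho_c(r')>0$, then $r'<c_1+c_2$. Hence $r\ge 2c_1-r'>c_1-c_2$, and (3) gives $\rho_c(r)>\rho_c(r')$.

Let $k\ge3$. Write $f_j$ and $\rho_j$ for the functions associated with $c$ with its $j$th entry deleted. For every $j$,
$$\rho_c(r)=\frac{f_j(r-c_j)-f_j(r+c_j)}{2c_jr}=\frac1{2c_jr}\int_{|r-c_j|}^{r+c_j}x\rho_j(x)\,dx.\tag{5}$$
So $\rho_c(r)$ is the mean of $\rho_j$ over $(|r-c_j|,r+c_j)$ with respect to the measure $x\,dx$.

*Case $r\ge M$.* At any $r>M$ which is not a knot, apply the operator $r\partial_r-c_j\partial_{c_j}$ to the first formula in (5). This operator annihilates $c_jr$, so
$$(r\partial_r-c_j\partial_{c_j})\rho_c(r)=\frac{r^2-c_j^2}{2c_jr}\big(\rho_j(r+c_j)-\rho_j(r-c_j)\big).$$
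The right side is non-positive by induction, because $(r-c_j)+(r+c_j)>2M$. Now $\rho_c(r)$ is homogeneous of degree $-3$ in $(c,r)$. Summing over $j$ and using Euler's identity, we obtain
$$(k+1)\,r\rho_c'(r)+3\rho_c(r)\le0.$$
By continuity, $r^{3/(k+1)}\rho_c(r)$ is non-increasing on $[M,\infty)$. This proves the assertion for $r\ge M$, including the statement about equality.

*Case $r<M$.* Write $r=M-t$ and assume $c_1=M$. By (5), $\rho_c(M-t)$ is the mean of $\rho_1$ over $I=(t,2M-t)$, while $\rho_c(M+t)$ is its mean over $I\cup I'$, where $I'=(2M-t,2M+t)$.

If $x\in I$ and $x'\in I'$, then $x<x'$ and $x+x'>2M$. By induction, $\rho_1(x)\ge\rho_1(x')$, with equality only if both vanish. Hence $\rho_c(M-t)\ge\rho_c(M+t)$, with equality only if both vanish. Since $r'\ge M+t$, the first case completes the induction.

Finally, suppose $\rho_c(r)=0$ for some $r\ge M$. Then $\rho_c$ vanishes on $[r,\infty)$, so $f_c(r)=0$ and $r\ge\Sigma$. This gives the last assertion. ∎

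## 4. Rotating two coordinates

### The variation formula

Let $a\ge b>0$ and $c\in(0,\infty)^k$, $k\ge1$. Put
$$u=a+b,\qquad v=a-b,\qquad R=a^2+b^2,\qquad w=2ab,$$
so that $u^2=R+w$ and $v^2=R-w$. Define the continuous function
$$A(s)=\frac1{\sqrt s}\int_0^{\sqrt s}f_c(x)\,dx,\qquad A(0)=f_c(0).$$
Since $f_{(a,b)}(x)=\frac1{4ab}\int_v^u\mathbf 1_{\{|x|<y\}}\,dy$, we have
$$F(a,b,c)=\int_{\mathbb R} f_{(a,b)}f_c=\frac1{2w}\int_{R-w}^{R+w}A(s)\,ds .$$
For fixed $R$ and $c$, this is a $C^1$ function of $w\in(0,R]$. Denote its derivative by $D=D(a,b;c)$. Then
$$2w^2D=\frac{u^2-v^2}{2}\big(A(u^2)+A(v^2)\big)-\int_{v^2}^{u^2}A(s)\,ds.\tag{6}$$

Along the circle $(\sqrt R\cos\theta,\sqrt R\sin\theta,c)$, the norm is constant and $w=R\sin2\theta$. This has two consequences.

* **(R1)** If $a>b$ and the direction of $(a,b,c)$ is critical, then $D=0$.
* **(R2)** If $a=b$, the second derivative of $F$ along this circle at $\theta=\pi/4$ is $-4RD$.

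When $c$ has a single entry $r$, we have $A(s)=\frac12\min(r^{-1},s^{-1/2})$. Substituting in (6) gives $2w^2D=K(r)/(2r^2)$, where
$$K(r)=\begin{cases}\dfrac{(u-v)^3}{2uv}\,r^2,&0<r\le v,\\[2mm] r(u-r)(r_0-r),&v\le r\le u,\\[1mm] 0,&\text{otherwise,}\end{cases}
\qquad r_0=\frac{u^2+v^2}{2u}=\frac{a^2+b^2}{a+b}.$$
Here $v<r_0<u$ and $r_0\ge b$, with $r_0=b$ only if $a=b$. The kernel $K$ is continuous, positive on $(0,r_0)$, and negative on $(r_0,u)$.

For $k\ge2$, formula (4) and linearity give the first of the identities
$$2w^2D=\int_0^uK(r)\rho_c(r)\,dr,\qquad \int_0^uK(r)\,dr=0.\tag{7}$$
For the second, note that $\int_0^ur^2\min(r^{-1},s^{-1/2})\,dr=u^2/2-s/6$ for $0\le s\le u^2$, and that the right side of (6) vanishes when $A$ is affine.

### The two largest coordinates

**Proposition 5.** *If $a\ge b\ge\max c_i$, then $D(a,b;c)>0$, unless $k=1$ and $a=b=c_1$.*

*Proof.* If $k=1$, then $c_1<r_0$ outside the excluded case, so $K(c_1)>0$.

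Let $k\ge2$, and write $\rho=\rho_c$ and $\Sigma=\sum c_i$. If $\Sigma\le b$, then $\rho$ vanishes beyond $b$, and (7) gives $D>0$. So assume $\Sigma>b$. By Lemma 4, $\rho$ is non-increasing on $[b,\infty)$, and positive and strictly decreasing on $[b,\Sigma)$. The same lemma gives
$$\rho(2b-x)\ge\rho(x)\qquad(b<x<2b),\tag{8}$$
with strict inequality when $x<\Sigma$.

If $a=b$, then $K(r)=r(2b-r)(b-r)$ on $[0,2b]$ is antisymmetric about $b$. Therefore
$$\int_0^uK\rho=\int_b^{2b}|K(x)|\big(\rho(2b-x)-\rho(x)\big)\,dx>0.$$

Now let $a>b$, so that $v>0$, $r_0>b$ and $2b<u$. For $b<x<u$ put
$$\widetilde K(x)=K(x)+K(2b-x).$$
Since $K>0$ on $(0,b)$, (7) and (8) give
$$\int_0^uK\rho\ge\int_b^u\widetilde K\rho,\qquad\int_b^u\widetilde K=0.$$

We claim that there is an $x_*\in(b,u)$ such that $\widetilde K>0$ on $(b,x_*)$ and $\widetilde K<0$ on $(x_*,u)$. Clearly $\widetilde K>0$ on $(b,r_0)$, and $\widetilde K(x)<0$ if $x>r_0$ and $x\ge2b$. In the remaining range $r_0<x<2b$, put $y=2b-x$. Then $u-x=v+y$ and $u-y=v+x$, so
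$$\frac{-K(x)}{K(y)}=\begin{cases}\dfrac{x}{x+v}\cdot\dfrac{y+v}{y}\cdot\dfrac{x-r_0}{x-r_0+2(r_0-b)},&y\ge v,\\[3mm]
\dfrac{2uv}{(u-v)^3}\cdot x(x-r_0)\cdot\dfrac{y+v}{y^2},&y\le v.\end{cases}$$
Every non-constant factor is positive and strictly increasing in $x$. The ratio is continuous, so it is strictly increasing, and the claim follows. Consequently,
$$\int_b^u\widetilde K\rho=\int_b^u\widetilde K(x)\big(\rho(x)-\rho(x_*)\big)\,dx>0,$$
because the integrand is non-negative, and is positive just to the right of $b$. ∎

### The remaining coordinates

**Proposition 6.** *Let $c=(\alpha,\alpha,d)$, where $d$ is a possibly empty list of numbers in $(0,\alpha]$, and let $0<b\le a\le\alpha$. Then $D(a,b;c)\ge0$. The inequality is strict if $a+b$ exceeds every entry of $d$.*

*Proof.* By scaling, assume $\alpha=1$, so $u\le2$. By (7),
$$2w^2D=\int_0^uK(r)\big(\rho_c(r)-\rho_c(r_0)\big)\,dr .$$
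The function $\rho_c$ is continuous on $(0,2)$. It therefore suffices to show that $\rho_c$ is non-increasing on $(0,2)$, and that it is non-constant on $(0,u)$ when $u$ exceeds every entry of $d$. If $d$ is empty, both facts follow from (3).

Otherwise $f_c'$ is Lipschitz, $f_c'(0)=0$, and
$$\rho_c(r)=-\int_0^1f_c''(tr)\,dt,\qquad 4f_c''(x)=f_d(2+x)-2f_d(x)+f_d(2-x).$$
If $\rho_c$ is constant on $(0,u)$, then so is $f_c''$. Hence it suffices to show that $f_c''$ is non-decreasing on $(0,2)$ and is not constant on any neighbourhood of $\max d$.

If $d$ has one entry, then $f_d(2+x)=0$ on $(0,2)$. The other two terms are non-decreasing there, and $-2f_d$ has an upward jump at $d_1$.

If $d$ has at least two entries, then $f_c''$ is Lipschitz, and for almost every $x\in(0,2)$,
$$4f_c'''(x)=2x\big(\rho_d(x)-\rho_d(2+x)\big)+(2-x)\big(\rho_d(2-x)-\rho_d(2+x)\big).$$
Both differences are non-negative by Lemma 4, since $\max d\le1$. The first is positive just to the right of $\max d$, where $\rho_d>0$. ∎

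*Proof of Theorem 3.* Moving two non-negative coordinates towards each other with a fixed sum of squares increases $w$. Part (a) follows from Proposition 5, or from (2) if all other coordinates vanish. By Proposition 6 and continuity, the function in (b) does not decrease when two of its variables are moved towards each other with a fixed sum. For a symmetric function, this is Schur-concavity. ∎

We also recover the known behaviour at the main diagonal [2, 11].

**Lemma 7.** *For $k\ge4$, the direction of $1^k$ is critical, and the Hessian of $\sigma$ on $S^{k-1}$ is negative definite there.*

*Proof.* The coordinate permutations act irreducibly on the tangent space. So the gradient vanishes and the Hessian is scalar. This scalar is negative by (R2) and Proposition 5. ∎

## 5. The directions $(t,t,1^m)$

Fix $m\ge2$. Let $g_j$ be the density of $S_j$, and put
$$g=g_m,\qquad \Phi(u)=\int_0^u(u-x)g(x)\,dx.$$
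Since $f_{(u/2,u/2)}(x)=(u-|x|)_+/u^2$, we have $F(u/2,u/2,1^m)=2\Phi(u)/u^2$. Differentiating $\sigma=2|x|F$ gives
$$\frac{d}{du}\,\sigma\Big(\frac u2,\frac u2,1^m\Big)=\frac{2\sqrt2\;W(u)}{u^3\sqrt{u^2+2m}},\tag{9}$$
where
$$W(u)=(u^3+2mu)\Phi'(u)-(u^2+4m)\Phi(u)=\int_0^u\big((u^2+4m)x-2mu\big)g(x)\,dx.\tag{10}$$
Thus (1) is the equation $W(2t)=0$.

**Proposition 8.** *The function $W$ has exactly one zero $u_m$ in $(2,\infty)$. It is negative on $(2,u_m)$ and positive on $(u_m,\infty)$, and $W'(u_m)>0$.*

For $m=2$ and $u\ge2$, formula (10) gives $W(u)=(u-2)(u-4)/3$, which proves the proposition. Assume from now on that $m\ge3$. We shall show that $W$ is first concave and then convex on $[2,\infty)$.

By (9) and Lemma 7,
$$W(2)=0,\qquad W'(2)<0.\tag{11}$$
The function $W''$ is locally Lipschitz, and differentiating (10) gives
$$\begin{aligned}
W'&=(u^3+2mu)g+(2u^2-2m)\Phi'-2u\Phi,\\
W''&=(u^3+2mu)g'+5u^2g+2u\Phi'-2\Phi,\\
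W'''&=(u^3+2mu)g''+(8u^2+2m)g'+12ug .
\end{aligned}\tag{12}$$
Statements about third derivatives are understood almost everywhere.

**Lemma 9.** $W''(2)<0$.

*Proof.* We use the standard B-spline recurrences (for the first, see [2, Section 3]), valid for $j\ge2$:
$$2j\,g_{j+1}(x)=(j+1+x)g_j(x+1)+(j+1-x)g_j(x-1),$$
$$2g_{j+1}'(x)=g_j(x+1)-g_j(x-1).$$
Put $\gamma=g(2)$ and $\phi=\Phi'(2)>0$. Taking $j=m-1$, $m$ and $m+1$ in turn, we get
$$\begin{aligned}
(m+2)g'(2)&=(m-1)\big(\gamma-g(0)\big),\\
\phi=2g_{m+1}(1)&=\frac{m+2}{m}\,\gamma+g(0),\\
\Phi(2)=2g_{m+2}(0)&=\frac{m+2}{m+1}\,\phi .
\end{aligned}$$
Substitution in (12) yields
$$W'(2)=4(m+2)\gamma-\frac{2m(m-1)}{m+1}\phi,\qquad W''(2)=\frac{8m^2+20m-8}{m}\gamma-\frac{4m^2-2m-4}{m+1}\phi .$$
Eliminating $\gamma$, we obtain
$$W''(2)=\frac{2m^2+5m-2}{m(m+2)}\,W'(2)-\frac{6(m-2)}{(m+1)(m+2)}\,\phi,$$
which is negative by (11). ∎

**Lemma 10.** *There is a $u_*\ge2$ such that $W'''\le0$ on $(2,u_*)$ and $W'''\ge0$ on $(u_*,\infty)$.*

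*Proof.* By (12), $W'''=0$ for $u>m$.

If $m=3$, then $g(u)=(3-u)^2/16$ on $(2,3)$. There $W'''=\frac38(5z^3+10z^2+2z-2)$ with $z=u-2$, which is increasing.

If $m=4$, then $g(u)=(4-u)^3/96$ on $(2,4)$. There $W'''=\frac1{16}(u-2)^2(4-u)(7u-4)\ge0$.

Let $m\ge5$ and $h=g_{m-1}$, so that $h''$ is Lipschitz. We use the variation-diminishing argument from the theory of total positivity [9], and give the details.

*Step 1: the sign of $h'''$.* The function $h^{(m-2)}$ is a step function with $m-1$ steps on its support, so it has at most $m-2$ sign changes. Differentiating a non-zero, compactly supported Lipschitz function increases its number of sign changes by at least one. Hence $h'''$ has at most three sign changes on $\mathbb R$. Being odd, it has at most one on $(0,\infty)$. It is negative just to the left of $m-1$. So for some $r_*\ge0$,
$$h'''\ge0\ \text{ on }(0,r_*),\qquad h'''\le0\ \text{ on }(r_*,\infty).\tag{13}$$

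*Step 2: an integral formula.* Put $Z(u)=ug(u)$ and $Y=3Z+mg'$. The last line of (12) reads
$$W'''=u^2Z''+2uY'+2Y.$$
By exchangeability, $\mathbb E[U_1\mid S_m]=S_m/m$. Together with integration by parts, this gives
$$Z(u)=\frac m2\int_{-1}^1y\,h(u-y)\,dy=-\frac m4\int_{-1}^1(1-y^2)h'(u+y)\,dy.$$
Also $g'(u)=\frac12\int_{-1}^1h'(u+y)\,dy$, so $Y(u)=\frac m4\int_{-1}^1(3y^2-1)h'(u+y)\,dy$. Integrating by parts again,
$$Y(u)=\frac m{16}\int_{-1}^1(1-y^2)^2h'''(u+y)\,dy,\qquad Y'(u)=\frac m4\int_{-1}^1y(1-y^2)h'''(u+y)\,dy .$$
Writing $r=u+y$, we conclude that
$$W'''(u)=-\frac m8J(u),\qquad J(u)=\int_{u-1}^{u+1}L(u,r)\,h'''(r)\,dr,$$
where $L(u,r)=(1-y^2)\,p$ and
$$p=2u^2-4uy+y^2-1=7u^2-6ur+r^2-1.$$

*Step 3: the kernel.* Let $u>2$ and $|y|<1$. Then
$$p=2u(u-2)+(1-y)(4u-1-y)>0,$$
so $L>0$. Moreover,
$$\partial_r\partial_u\log L=\frac1{(1-y)^2}+\frac1{(1+y)^2}+\frac{42u^2-28ur+6r^2+6}{p^2}>0,\tag{14}$$
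because $28^2<4\cdot42\cdot6$.

*Step 4: the sign of $J$.* Let $u>2$. By (13), $J(u)\ge0$ if $u\le r_*-1$, and $J(u)\le0$ if $u\ge r_*+1$. For $|u-r_*|<1$, using $L(u,u\pm1)=0$, we have
$$\frac d{du}\frac{J(u)}{L(u,r_*)}=\int_{u-1}^{u+1}\frac{L(u,r)}{L(u,r_*)}\big[\partial_u\log L(u,r)-\partial_u\log L(u,r_*)\big]h'''(r)\,dr.$$
By (14), the bracket has the sign of $r-r_*$. So the integral is non-positive by (13). Hence on $(2,\infty)$ the function $J$ is first non-negative and then non-positive, the first range possibly being empty. ∎

*Proof of Proposition 8.* By Lemmas 9 and 10, $W''$ is negative at $2$, and is first non-increasing and then non-decreasing. So there is a $q\in(2,\infty]$ such that $W$ is concave on $[2,q)$ and convex on $(q,\infty)$.

By (10), $W(u)\to\infty$ as $u\to\infty$. In view of (11), this forces $q<\infty$, and concavity gives $W<0$ on $(2,q]$. A convex function on $[q,\infty)$ which is negative at $q$ and tends to infinity has exactly one zero, and its derivative there is positive. ∎

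## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* The assertion about (1) is Proposition 8, with $t_m=u_m/2$.

By symmetry, consider a vector $x$ with $x_1\ge\dots\ge x_k>0$ and all other coordinates zero. If $k\le2$ and $x$ is not 2-diagonal, then (2) holds near $x$, and the gradient vanishes exactly when $k=1$.

Let $k\ge3$. Then $\sigma$ is $C^1$ near $x$, and its partial derivatives in the zero coordinates vanish by evenness. We may therefore assume $n=k$.

Suppose that $x$ is critical. If $x_1>x_2$, Proposition 5 contradicts (R1). So $x_1=x_2$. If $x_3>x_j$ for some $j>3$, apply Proposition 6 with $\alpha=x_1$, $a=x_3$ and $b=x_j$. Here $a+b>x_3$ exceeds every entry of $d$, so $D>0$, which again contradicts (R1). Hence $x$ is proportional to $(t,t,1^m)$ with $t\ge1$ and $m=k-2$.

At any point $(t,t,1^m)$, the gradient has the form $(\alpha,\alpha,\beta,\dots,\beta)$ by symmetry. It is orthogonal to the point by homogeneity. So the point is critical if and only if $\frac d{dt}\sigma(t,t,1^m)=0$.

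For $m\ge2$ and $t\ge1$, this happens exactly when $t\in\{1,t_m\}$, by Lemma 7, (9) and Proposition 8. For $m=1$, we have $F(1,1,b)=\frac14\mathbb E(2-b|U_1|)$ when $0<b<2$, and so
$$\sigma(1,1,b)=\frac{(4-b)\sqrt{2+b^2}}4,\qquad\frac d{db}\sigma(1,1,b)=-\frac{(b-1)^2}{2\sqrt{2+b^2}}.\tag{15}$$
Thus only $t=1$ is critical. This proves the classification.

It remains to find the signature of the Hessian at the direction of $(t_m,t_m,1^m)$. Consider the group which permutes the first two coordinates and the last $m$ coordinates separately. Under this group, the tangent space splits into three pairwise inequivalent irreducible subspaces. The Hessian preserves this splitting and is scalar on each part.

* On the line spanned by $e_1-e_2$, it is negative by (R2) and Proposition 5.
* On the $(m-1)$-dimensional space $\{(0,0,z):\sum z_i=0\}$, it is negative by (R2) and Proposition 6, applied with $a=b=1$, $\alpha=t_m$ and $d=1^{m-2}$.
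* On the tangent line to the normalized curve $t\mapsto(t,t,1^m)$, it is positive by (9), since $W'(u_m)>0$. ∎

*Proof of Corollary 2.* Every non-diagonal critical direction has exactly two coordinates of largest absolute value. This proves the second conjecture. It is a saddle point already on the sphere of its non-zero coordinates, so it is not a local extremum. This proves the first conjecture.

The status of the diagonal directions is known [3, 4, 7, 11], but it can also be read off quickly here.

* The 1-diagonal directions are local minima by (2), and the 2-diagonal directions are global maxima by Ball's theorem [4].
* The 3-diagonal directions are not local extrema, by (15).
* For $k\ge4$, Lemma 7 shows that a $k$-diagonal direction is never a local minimum, and is a local maximum when $k=n$.
* For $4\le k<n$, Proposition 6 shows that $\sigma(1^{k-1},\cos\theta,\sin\theta)$ is strictly increasing on $[0,\pi/4]$, since $\cos\theta+\sin\theta>1$ for $0<\theta\le\pi/4$. So a $k$-diagonal direction is not a local maximum. ∎

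## 7. Two complements

**The size of $t_m$.** *We have $t_m>\sqrt m$ for every $m\ge2$, and $t_m/\sqrt m$ converges as $m\to\infty$.*

By (4), $S_m$ has the law of $TU_1$, where $T>0$ is non-constant and independent of $U_1$. Comparing variances gives $\mathbb ET^2=m$, so $\mathbb E|S_m|=\frac12\mathbb ET<\frac12\sqrt m$. By (10),
$$W(2\sqrt m)=8m\int_0^{2\sqrt m}\Big(x-\frac{\sqrt m}2\Big)g(x)\,dx\le4m\Big(\mathbb E|S_m|-\frac{\sqrt m}2\Big)<0.$$
Proposition 8 now gives $t_m>\sqrt m$.

Let $\varphi$ be the centred Gaussian density of variance $1/3$. By the central limit theorem, for each $x>0$,
$$m^{-3/2}W(x\sqrt m)\longrightarrow W_\infty(x)=\int_0^x\big((x^2+4)y-2x\big)\varphi(y)\,dy.$$
Computing as in (12), we find that $W_\infty$, $W_\infty'$ and $W_\infty''$ vanish at $0$, and that $W_\infty'''(x)=9x^3(x^2-1)\varphi(x)$. Also $W_\infty(x)\to\infty$ as $x\to\infty$. Thus $W_\infty$ is first concave and negative, then convex, and has a single positive zero $2\tau$, at which it changes sign. The sign pattern in Proposition 8 gives $t_m/\sqrt m\to\tau$. Numerically, $\tau\approx1.507$.

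**Monotonicity of diagonal sections.** Our results also give a short proof of the theorem of Bartha, Fodor and González Merino [5] that $\sigma(1^k)$ is strictly increasing for $k\ge3$. Let $m\ge2$ and $t=\sqrt{m/(m-1)}$, so that $1<t\le\sqrt m<t_m$. Theorem 3(b), followed by (9) and Proposition 8, gives
$$\sigma(1^{m+1})=\sigma(1,1,1^{m-1},0)\le\sigma(1,1,t^{-1},\dots,t^{-1})=\sigma(t,t,1^m)<\sigma(1^{m+2}).$$
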